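\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal-Length Encodings of Plane Triangulations\\ with Constant Expected Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be one of the $T_n$ rooted plane triangulations with $n$ vertices. For a constant $\delta>0$, we encode $G$ in $\log T_n+O(n^{1-\delta})$ bits so that every navigation query is answered on the encoding in $O(1)$ expected time. The best previous bound with constant-time navigation is $\log T_n+O(n\log\log n/\log n)$ bits. If lookup tables independent of $G$ are not counted, then $\lceil\log T_n\rceil+1$ bits suffice, which is one more than the information-theoretic minimum. The space bounds and the correctness of the answers hold for every $G$ and all random choices. No query takes more than $O(\log^2n)$ time.
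\end{abstract}

\section{Introduction}
The subject of this paper is how to store a graph $G$ as a binary string so that one can move around in $G$ without decoding the string. Two costs matter. The first is the {\em redundancy}, the number of bits by which the string exceeds the logarithm\footnote{We write $\log$ for the binary logarithm.} of the number of graphs in the family. The second is the time for one move. We show that for plane triangulations both can be made essentially optimal at once.

A {\em plane triangulation} is a simple plane graph whose faces are all triangles. A {\em dart} is an edge with a direction, and it belongs to the face on its right. Our triangulations are rooted at a dart of the outer face. Tutte \cite{Tutte} proved that the number of those with $n\ge3$ vertices is
\[
T_n=\frac{2\,(4n-11)!}{(n-2)!\,(3n-7)!}=\Theta\bigl(n^{-5/2}(256/27)^n\bigr).
\]
Thus about $3.245n$ bits are necessary, and forgetting the root saves only $O(\log n)$ bits.

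There are four {\em navigation queries}. For a dart $d$, ${\rm next}(d)$ is the following dart of its face, ${\rm twin}(d)$ is its reverse, and ${\rm tail}(d)$ is its initial vertex. For a vertex $v$, ${\rm dart}(v)$ is a dart leaving $v$. These are the operations of the usual half-edge structure, and they list the neighbors of a vertex with $O(1)$ queries per neighbor. Since $G$ is unlabeled, the encoder gives each vertex and dart one {\em name} of $O(\log n)$ bits, and queries take and return names. The machine is a word RAM with words of $\Theta(\log n)$ bits.

Without queries, the problem is well understood. Following Tur\'an \cite{Turan} and Keeler and Westbrook \cite{KW}, He, Kao, and Lu \cite{HKL} used canonical orderings \cite{FPP} to encode a plane triangulation in $4n-9$ bits. They asked for efficient encodings of information-theoretically minimum length. Redundancy $o(n)$ was reached with separators \cite{HKL2,Lu}. Poulalhon and Schaeffer \cite{PS} gave a bijective encoding that maps the triangulations into a simple set of $n^{O(1)}T_n$ binary words.

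With queries, more bits have been needed. The structures of Jacobson \cite{Jac}, Munro and Raman \cite{MR}, and Chuang et al.~\cite{CGHKL} have linear redundancy. Castelli Aleardi, Devillers, and Schaeffer \cite{CDS} obtained constant-time navigation with redundancy $O(n\log\log n/\log n)$, which to our knowledge is the best published bound. Redundancy $o(n)$ is also known for separable graphs \cite{BF}; see \cite{Mei} for recent work on that representation.

There is a barrier at redundancy $n/\log^{O(1)}n$. P\v{a}tra\c{s}cu \cite{Pat} reached this bound for constant-time rank queries on bit strings, and Navarro and Sadakane \cite{NS} reached it for ordered trees. P\v{a}tra\c{s}cu and Viola \cite{PV} proved it optimal for rank, on which most succinct structures rely. For dictionaries, Yu \cite{Yu} broke the barrier with constant expected query time, and Hu et al.~\cite{HLYZZ} later did so with constant worst-case time.

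This paper breaks the barrier for plane triangulations. Theorem~\ref{thm1} uses $\lceil\log T_n\rceil+1$ bits together with polynomial-size tables that do not depend on $G$. Theorem~\ref{thm2} uses $\log T_n+O(n^{1-\delta})$ bits in total and has near-linear encoding time. In both, each query takes $O(1)$ expected time. As in \cite{Yu}, the graph and the queried dart are arbitrary but fixed before the random choices are made. Our time bound is therefore weaker than the worst-case bound of \cite{CDS}, and we do not support adjacency and degree queries in constant time.

The schemes rest on a random vertex ordering. As in a canonical ordering, each vertex is added with all its edges to earlier vertices. The ordering grows breadth-first regions that stop at random levels, as in the low-diameter decompositions of \cite{LS,Bartal}. Hence any given edge is unlikely to lie between two regions. Unlike a separator, this partition costs no bits, because every outcome of the random choices gives a bijection between triangulations and trees. A name records where its region is stored, so that moves inside a region are fast. Very large regions need explicit pointers, and we prove that they are rare enough to pay for them.

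Adding vertices in this way is Tutte's decomposition \cite{Tutte}, and its probabilistic form is the peeling process \cite{Angel,BCK}. Encoding each part relative to a short summary comes from \cite{Pat}. Letting rare inputs pay for extra bits is used in \cite{Yu}.

The ordering is defined in \S\ref{sec_order} and analyzed in \S\ref{sec_count}. The two coding schemes are given in \S\ref{sec_code} and \S\ref{sec_self}, and open problems in \S\ref{sec_open}.

\section{A Random Vertex Ordering}\label{sec_order}
In \S\S\ref{sec_order}--\ref{sec_code}, $s\ge n$ is a sufficiently large integer, $\lambda=\lceil\log s\rceil$, and $R=2\lambda^3$. Let $S$ contain every integer above $s$, and each of $0,\ldots,s$ independently with probability $\lambda^{-2}$. We draw $S$ again until it meets every interval of $R$ nonnegative integers. One draw fails with probability at most $(s+1)e^{-2\lambda}\le\frac12$.

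A {\em chord} of a cycle is an edge inside the cycle that joins two of its vertices. A {\em hole} is a cycle $c_0,\ldots,c_{p-1}$, in clockwise order, all of whose chords are incident with its {\em tip} $c_0$. Indices are taken modulo the {\em perimeter} $p$. The {\em list} of the hole is the sequence of vertices and darts
\[
c_0,\ c_0c_1,\ c_1,\ \ldots,\ c_{p-1},\ c_{p-1}c_0 .
\]

We explore $G$ by a binary tree. Each nonroot node has a hole and a {\em state} $(\sigma,o,w,h)$, where $\sigma=\pm1$, $w\ge1$, and $o+w\le p$. The $o$ vertices $c_\sigma,\ldots,c_{o\sigma}$ are {\em old}, and the $w$ vertices $c_0,c_{-\sigma},\ldots,c_{-(w-1)\sigma}$ are {\em new}. They play the roles of two consecutive layers of a breadth-first search, and $h$ counts the layers.

\begin{definition}\rm
The {\em exploration tree} of $G$ has nodes of four types.
\begin{enumerate}
\item The root is the only {\em O-node}. It {\em reveals} the outer face and has an empty list. Its only child has state $(1,0,3,0)$. The hole of this child is the outer triangle, with the tail of the root dart as tip.
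\item A node whose hole has a chord is a {\em C-node}. Let $c_0c_d$ be the chord with least $d$. The two children have the holes $c_0,\ldots,c_d$ and $c_0,c_d,\ldots,c_{p-1}$. They inherit $\sigma$, $h$, and the old and new vertices that lie on their holes.
\item A node whose hole encloses a single face is an {\em F-node}. It is a leaf and reveals that face.
\item Every other node is a {\em V-node}. It reveals the face inside its hole at the edge $c_0c_\sigma$. As there is no chord, the third vertex $v$ of this face is not on the hole. The hole of the only child is obtained by inserting $v$ between $c_0$ and $c_\sigma$, and its tip is $v$. The state of the child is
\[
\begin{array}{ll}
(\sigma,o,w+1,h)&\mbox{if } o>0,\\
(-\sigma,w,1,h+1)&\mbox{if } o=0 \mbox{ and } h\notin S,\\
(-\sigma,0,1,h+1)&\mbox{if } o=0 \mbox{ and } h\in S.
\end{array}
\]
\end{enumerate}
A node {\em creates} the elements that are in the list of a child but not in its own.
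\end{definition}

The tree obeys the following {\em local rules}. All perimeters are at least 3, with equality at F-nodes and at the child of the root. A V-node of perimeter $p$ has a child of perimeter $p+1$. The children of a C-node have total perimeter $p+2$, and the first is not a C-node. Finally, the states change as above; they are determined by the types and perimeters.

\begin{lemma}\label{lem_tree}
Fix $S$.
\begin{enumerate}
\item Exploration is a bijection from the $n$-vertex triangulations to the trees with $3n-7$ nodes that obey the local rules.
\item Let $\nu$ be a proper ancestor of $\nu'$. Apart from the tip of $\nu$, the elements common to their lists form an interval of each list, in the same order.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1. We rebuild the inside of each hole from the leaves upward. At a C-node we glue two triangulated disks along an edge. The result is simple, and all its chords meet the tip. At a V-node we join the two boundary neighbors of the child's tip by an edge outside the disk. They were not adjacent, since the child has perimeter at least 4 and all its chords meet its tip. The result is simple and has no chord. These operations invert the exploration. A hole with $k$ inner vertices has $2k+p-2$ faces. Its subtree thus has $k$ V-nodes, $k+p-2$ F-nodes, and $k+p-3$ C-nodes, for a total of $3k+2p-5$.

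Statement 2. From a node to a child, the surviving elements other than the tip form an interval of both lists, and this interval avoids the child's tip. The statement follows by induction.
\end{proof}

By Statement 2, four integers tell which positions of the two lists hold the same element. We call them the {\em overlap} of $\nu$ and $\nu'$.

A {\em ball root} is the O-node, or a V-node or F-node with $o=0$ and $h\in S$. Cutting the tree above every ball root divides it into {\em balls}. An {\em exit} of a connected set of nodes is a node outside the set whose parent is in the set.

\begin{lemma}\label{lem_ball}
Fix $G$ and a vertex $v$. With probability at least $1-2\lambda^{-2}$, the creator of $v$ and all nodes whose holes contain $v$ lie in one ball.
\end{lemma}

\begin{proof}
Let the {\em level} of $v$ be the value of $h$ at the child of its creator. The event that the level is $i$ depends only on $S\cap[0,i-1]$. So in a single draw the level belongs to $S$ with probability $\lambda^{-2}$, and redrawing at most doubles this probability.

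Suppose that the level is not in $S$, and descend from the creator through holes containing $v$. At first $v$ is new and $h\notin S$. When $h$ increases, $v$ becomes old, and from then on $o>0$. Hence we meet no ball root.
\end{proof}

We next divide the tree into pieces for storage. Let $q=\lambda^{\Theta(1)}$ be a power of 2 and $K\ge2$ a constant, both fixed in \S\ref{sec_count}. Put
\[
b=q^8,\qquad \beta=\log b,\qquad \Lambda=K\lambda .
\]
The {\em size} of a node is the number of nodes in its subtree. A node is {\em large} if it is the root or has size above $b$, and {\em small} otherwise. A {\em fork} is a node with two large children.

Each node has a {\em counter}. It is 0 at a small node. At a large node it is 1 if the node is a ball root, a fork, a child of a fork, or a child of a node with counter $b$. At any other large node it is one more than at the parent.

Cutting above the large ball roots divides the tree into {\em units}; each ball lies in one unit. Cutting above all nodes with counter 1 divides the units into {\em clusters}. A cluster is either a single fork or a path of at most $b$ large nodes with the small subtrees hanging from it. In the latter case it has at most $3b^2$ nodes and at most one exit, and its {\em weight} is $\beta$. A fork whose children have perimeters $p_1,p_2$ has weight $\beta+\lceil\log\min\{p_1,p_2\}\rceil$.

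Finally, we process the clusters from the leaves upward. A cluster and all its ungrouped descendant clusters become a {\em group} if their total weight is at least $\Lambda$ or if the cluster is the top one of its unit. A group has weight below $3\Lambda$, and hence $O(\lambda/\log\lambda)$ clusters. A group is {\em extra} if it is not the top one of its unit. Every extra group has weight at least $\Lambda$. Let $m(G)$ be the number of extra groups.

\section{A Counting Bound}\label{sec_count}
This section fixes $S$ and shows that we can afford $O(\lambda)$ additional bits for each extra group. The probabilities here are only a device for counting triangulations.

Let $t=27/256$. Give the weight $t^k$ to each chordless simple triangulation of a fixed $p$-gon with $k$ inner vertices, and let $Z_p$ be the total weight. A {\em random hole} is filled with probability proportional to this weight.

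A {\em step} consists of a V-node and the chain of C-nodes that draws the chords at its new vertex. The step splits the $p-1$ edges of the hole other than $c_0c_\sigma$ into consecutive intervals of lengths $k_1,\ldots,k_r\ge1$, read from $c_\sigma$. It leaves $r$ chordless holes, of perimeters $k_i+2$. By the gluing in Lemma~\ref{lem_tree}, these can be filled arbitrarily. Thus, in a random hole, the outcome has probability
\begin{equation}\label{eq_step}
t\,Z_{k_1+2}\cdots Z_{k_r+2}/Z_p ,
\end{equation}
and given the outcome, the $r$ holes are independent random holes.

The hole of the first longest interval is the {\em main} hole, and the others are {\em side} holes. Let $x$ and $y$ be the total lengths of the intervals before and after the main one. Let $\Pi$ be the product of the perimeters of the side holes. At an F-node put $r=x=y=0$ and $\Pi=1$. Let $\mu(p)$ be the expected number of proper descendants of a node with a random hole of perimeter $p$.

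\begin{lemma}\label{lem_step}
The following hold uniformly in $p\ge3$.
\begin{enumerate}
\item $\Pr[x+y\ge k]=O(k^{-3/2})$, and $\E\,\Pi^\eta=O(1)$ for a constant $\eta>0$. In particular, $r$ has an exponential tail.
\item For $\xi\in\{x,y\}$ and $1\le L\le\infty$,
\[
\E\min\{\xi,L\}=\tfrac12+O(L^{-1/2}+p^{-1/4}),\qquad \Pr[\xi\ge1]=\tfrac14+O(p^{-1/4}).
\]
\item $\mu(p)=O(p^3)$ and $\mu(p)=\Omega(p^{5/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tutte \cite{Tutte} showed that $\sum_kT_{k+3}\,(\zeta(1-\zeta)^3)^k=(1-2\zeta)/(1-\zeta)^3$ for $0\le\zeta\le\frac14$. Hence $Z_3=32/27$. All $Z_p$ are finite because $tZ_{p+1}\le Z_p$. Let $A(z)=\sum_{k\ge1}Z_{k+2}z^k$. Summing over the first step gives $zA=z^2+t\bigl(A/(1-A)-Z_3z\bigr)$, that is,
\begin{equation}\label{eq_tutte}
zA^2-(z+g-t)A+g=0,\qquad\mbox{where } g=z^2-tZ_3z .
\end{equation}
Since $tZ_3=\frac18$, the discriminant is $(z-\frac3{16})^3(z-\frac{27}{16})$, and
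\[
A(z)=\frac{z^2+\frac78z-\frac{27}{256}+(\frac3{16}-z)^{3/2}(\frac{27}{16}-z)^{1/2}}{2z}.
\]
Put $a_k=Z_{k+2}(3/16)^k$. Evaluation at $z=\frac3{16}$ and singularity analysis \cite[Chapter VI]{FS} give, for a constant $a>0$,
\[
\sum a_k=\tfrac14,\qquad \sum ka_k=\tfrac38,\qquad a_k=ak^{-5/2}(1+O(1/k)).
\]
The probability (\ref{eq_step}) equals $\frac9{16}a_{k_1}\cdots a_{k_r}/a_{p-2}$.

Statement 1. The main interval has length at least $(p-1)/r$. So this probability is $O(r^{5/2})$ times the product of $a_{k_i}$ over the side holes. Choose $\eta$ with $\sum a_k(k+2)^\eta\le\frac12$. Summing over the position of the main interval and the other lengths gives $\E\,\Pi^\eta=O(\sum_rr^{7/2}2^{-r})$. If $x+y\ge k$, some side interval has length at least $k/r$. This has probability $O(\sum_rr^{9/2}(k/r)^{-3/2}4^{-r})$. The claim about $r$ follows from $\Pi\ge3^{r-1}$.

Statement 2. We may assume that $p$ is large. Let $\pi$ be the distribution with generating function $\frac34/(1-A(3z/16))$. It has mean $\frac12$, tail $O(k^{-3/2})$, and $\pi(0)=\frac34$. A pair $(x,y)$ with $x+y\le\sqrt p$ has probability
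\[
\pi(x)\pi(y)\,a_{p-1-x-y}/a_{p-2}=\pi(x)\pi(y)(1+O(p^{-1/2})).
\]
Under either law, the other pairs contribute $O(p^{-1/4})$ to the mean of $x+y$.

Statement 3. View $t$ as a variable. By the asymptotics of $T_n$, $Z_3$ has a finite left derivative at $27/256$. So does each $Z_p$, being a polynomial in $Z_3$ and $1/t$. Differentiating (\ref{eq_tutte}) coefficientwise gives
\[
\partial_tA=\frac{(\partial_tg-1)A-\partial_tg}{(\frac3{16}-z)^{3/2}(\frac{27}{16}-z)^{1/2}} .
\]
The coefficient of $z^k$ is therefore $O(k^{1/2}(16/3)^k)$. The expected number $t\,\partial_tZ_p/Z_p$ of inner vertices is $O(p^3)$, and so is $\mu(p)$.

For the lower bound, let $p\ge6$ and follow main holes until the perimeter is at most $p/2$. Each step changes the perimeter by $1-x-y$, which has conditional mean $O(p^{-1/4})$ and bounded conditional absolute mean. The expected number of steps is at most $\mu(p)$. Optional stopping gives $p/2\le O(p^{-1/4})\mu(p)$.
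\end{proof}

Consider a ball root with any state and a random hole of any perimeter. We also allow the O-node, with a random hole at its child. Let $N$ be the number of nodes and exits of its ball.

\begin{lemma}\label{lem_size}
There is an absolute constant $c\ge1$ such that $\E\,e^{\theta N}\le2$ for $\theta=R^{-c}$.
\end{lemma}

\begin{proof}
We use a potential. Let $L=R^3$, $M=R^9$, $\alpha=R^{50}$, and $B=R^{61}$. Let $\chi(o)=o+\min\{o,L\}$ and $\psi(w)=\sqrt{w^2+M^2}$. For a node with a chordless hole, let $j\le R$ be the least $j\ge0$ with $h+j\in S$, and put
\begin{align*}
\Psi(o,w,j)&=\alpha(R+j+1)\chi(o)+\alpha(R+j)\psi(w)+4\alpha RMj,\\
\Phi&=\min\{\Psi(o,w,j),\mu(p)\}.
\end{align*}
Note that $\alpha\le\Psi=O(Bp)$ and
\begin{equation}\label{eq_turn}
\Psi(w,0,j-1)\le\Psi(0,w,j)\qquad\mbox{for } j\ge1 .
\end{equation}

Take such a node that is not a ball root, so $o>0$ or $j>0$. Its step finds $\rho=2r-1$ further nodes; at an F-node $\rho=0$. Let $\Delta$ be $\rho/2$, plus the sum of $\Phi$ over the $r$ resulting holes, minus the node's own $\Phi$. We claim that $\Delta\le\Delta^*$ for a variable with
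\begin{equation}\label{eq_drift}
\E\,\Delta^*\le-\tfrac5{64}\qquad\mbox{and}\qquad|\Delta^*|\le R^{O(1)}(r+1).
\end{equation}

{\em Case 1}: $\mu(p)\le\Psi$. Then $p=O(B^4)$ by Lemma~\ref{lem_step}(3). Let $\Delta^*=\rho/2+\sum_i\mu(k_i+2)-\mu(p)$, so that $|\Delta^*|\le R^{O(1)}$. By the definition of $\mu$, its mean is $-\E\rho/2$. Also $\Pr[\rho\ge1]\ge1-1/Z_3=\frac5{32}$.

{\em Case 2}: $\Psi<\mu(p)$. Then $p=\Omega(\alpha^{1/3})$, so the error terms in Lemma~\ref{lem_step}(2) are $O(R^{-3/2})$. A step from $(0,w,j)$ acts like a step from $(w,0,j-1)$ with $x$ and $y$ exchanged. By (\ref{eq_turn}) we may thus assume $o\ge1$, now allowing $w=0$.

Let $\bar x=\min\{x,L\}$ and $\bar y=\min\{y,L\}$. The main hole has at most $o'=\max\{o-\bar x,0\}$ old vertices and at most $w'=\max\{w-\bar y,0\}+1$ new ones. If $o>L$, then $\chi(o)-\chi(o')\ge\bar x$. If $o\le L$, this difference is at least 2 whenever $x\ge1$. Either way,
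\[
\E\,\chi(o')-\chi(o)\le-\tfrac12+O(R^{-3/2}).
\]
Next, $\psi(w')\le\psi(w+1-\bar y)+1/M$. Since $0\le\psi'(w)\le1$ and $\psi''\le1/M$, Taylor's formula gives
\[
\E\,\psi(w')-\psi(w)\le\E(1-\bar y)+O(L^2/M)=\tfrac12+O(R^{-3/2}).
\]
Hence $\E\,\Psi(o',w',j)-\Psi(o,w,j)\le-\alpha/2+O(\alpha R^{-1/2})$.

A side hole of perimeter $k+2$ has $\Phi=O(\min\{k^3,Bk\})=O(B^{4/5}k^{7/5})$. By Lemma~\ref{lem_step}(1), $\E(x+y)^{7/5}$ and $\E\rho$ are bounded. As $B^{4/5}\le R^{49}$, the variable
\[
\Delta_1=\rho/2+\Psi(o',w',j)-\Psi(o,w,j)+\sum_{\rm side\ holes}\Phi
\]
has mean at most $-\alpha/4$. Moreover, $\Delta\le\Delta_1$ and $\Delta_1\ge-O(\alpha RL)$.

The $r$ holes together have at most $o+r$ old and $w+2r$ new vertices. Since $o\le\chi(o)\le o+L$ and $w\le\psi(w)\le w+M$, we also have $\Delta\le C'Br$ for a constant $C'$. So $\Delta^*=\min\{\Delta_1,C'Br\}$ satisfies (\ref{eq_drift}).

By (\ref{eq_drift}) and the exponential tail of $r$, for large $c$ we have
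\[
\E\,e^{2\theta\Delta}\le1-\tfrac5{32}\theta+\theta^2R^{O(1)}\le1 .
\]
Process the ball root first, and then the other chordless holes of the ball one at a time. Let $N'$ be the number of nodes found so far. Let $\Phi'$ be the total potential of the unprocessed holes, exits included. After the first step, $\exp(\theta N'+2\theta\Phi')$ is a supermartingale. The first step leaves either $r$ holes with $o=0$ and $w=1$, or the outer triangle. So the initial value is $\exp(O(\theta B(r+1)))$, whose mean is at most 2 for large $c$. Fatou's lemma completes the proof.
\end{proof}

We now fix $q$ as the least power of 2 with $q\ge\theta^{-2}$.

\begin{lemma}\label{lem_count}
For every constant $C_0$ there is a constant $K$ such that, for all $n\le s$,
\[
\sum_G2^{C_0\lambda m(G)}=(1+O(1/s))\,T_n ,
\]
where $G$ ranges over the $n$-vertex triangulations.
\end{lemma}

\begin{proof}
Consider a ball as in Lemma~\ref{lem_size}. Let $W$ be the total weight of the unit with the same root, or 0 if that root is small. Call a C-node {\em wide} if both its children have perimeter above $q$. Let $U$ be the sum of $\log\min\{p_1,p_2\}$ over the wide nodes of the ball, where $p_1,p_2$ are these perimeters. Call an exit {\em long} if its perimeter exceeds $2q$. Let $X$ be the number of exits that are not long but have size above $q^4$.

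We first bound $W$. Let $\ell$ be the number of leaves of the tree formed by the large nodes and large exits of the ball. The unit has $\ell-1$ forks and at most $3\ell+N/b$ clusters. Thus $W=O(\beta\ell+\beta N/b+U)$. The subtrees of these leaves are disjoint, and each has more than $q^8$ nodes unless its root is the O-node. Such a subtree contains a long exit, an exit counted by $X$, or at least $q^4$ nodes and exits of the ball. So $\ell$ is at most $1+X+N/q^4$ plus the number of long exits.

From each long exit, go up to the first node, possibly the exit itself, that is the ball root, is a child of a wide node, or has perimeter at most $q$. These paths are disjoint, because a node where two of them met would be wide. A path that stops only for the third reason contains at least $q$ V-nodes. There are at most $U/\log q$ wide nodes, and hence at most $1+2U/\log q+N/q$ long exits. Therefore $W=O(\beta+U+\beta X+\beta N/q)$. For some absolute constant $\gamma>0$, it follows that
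\begin{equation}\label{eq_W}
2^{\gamma W}\le b\;2^{\eta U/8}\,q^{X/4}\,e^{\theta N/8}.
\end{equation}

Let $u$ be the contribution of one step to $U$. Each C-node of the step cuts off a side hole or the main hole. In the latter case its other child has perimeter at most $\Pi$. Hence $2^u\le\Pi^2$, and $u>0$ implies $x+y+2>q$. Lemma~\ref{lem_step}(1) and the Cauchy--Schwarz inequality give $\E\,2^{\eta u/4}\le1+O(q^{-3/4})\le e^{\theta/2}$. Multiplying over the steps, we get $\E[2^{\eta U/4}e^{-\theta N/2}]\le1$. By Lemma~\ref{lem_size} and Cauchy--Schwarz again,
\begin{equation}\label{eq_U}
\E\bigl[2^{\eta U/8}e^{\theta N/4}\bigr]\le2 .
\end{equation}

Let $\epsilon=s^{-4}$ and $K\ge\max\{2C_0,10\}/\gamma$. Let $\tau$ be the size of the ball root and $m$ the number of extra groups in its subtree. Put $Y=2^{C_0\lambda m}(1-\epsilon)^\tau$. We prove by induction on $k$ that $\E[Y;\tau\le k]\le1$ for every ball root. The case $k=0$ is trivial.

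Given the ball, its exits are ball roots with independent random holes. Let $Y_i$ and $\tau_i$ be their variables, and let $Y_i'=Y_i\mathbf 1[\tau_i\le k-1]$. By induction, $\E\,Y_i'\le1$. If exit $i$ is not long, Markov's inequality and Lemma~\ref{lem_step}(3) give
\[
\E[Y_i';\tau_i>q^4]\le1-(1-\epsilon)^{q^4}\Pr[\tau_i\le q^4]=O(1/q).
\]
(The left side is 0 if $k-1\le q^4$.) Thus its share of the factor $q^{X/4}$ in (\ref{eq_W}) raises $\E\,Y_i'$ to at most $1+O(q^{-3/4})\le e^{\theta/8}$. There are at most $N$ exits, so (\ref{eq_W}) and (\ref{eq_U}) yield $\E[2^{\gamma W}\prod_iY_i']\le2b$.

The unit of the ball root has at most $\lfloor W/\Lambda\rfloor$ extra groups. They contribute to $Y$ the factor 1 if $W<\Lambda$, and otherwise a factor of at most $2^{\gamma W/2}\le2^{-\gamma\Lambda/2}2^{\gamma W}\le s^{-5}2^{\gamma W}$. Hence
\[
\E[Y;\tau\le k]\le(1-\epsilon)\,\E\Bigl[(1+s^{-5}2^{\gamma W})\prod_iY_i'\Bigr]\le(1-\epsilon)(1+2bs^{-5})\le1 .
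\]
This completes the induction.

At the O-node we now have
\[
\E\bigl[(2^{C_0\lambda m}-1)(1-\epsilon)^\tau\bigr]\le1-\E(1-\epsilon)^\tau\le\epsilon\,\E\tau=O(\epsilon).
\]
Each $n$-vertex triangulation has probability $t^{n-3}/Z_3=\Theta(n^{-5/2}/T_n)$ and satisfies $(1-\epsilon)^\tau\ge\frac12$. So $\sum_G(2^{C_0\lambda m(G)}-1)=O(\epsilon n^{5/2}T_n)=O(T_n/s)$.
\end{proof}

\section{A Coding Scheme with Universal Tables}\label{sec_code}
This section generates the exploration trees by an unambiguous grammar and encodes its derivations.

A {\em grammar} is an acyclic system of {\em symbols}, each with a set of {\em rules}. A rule has a sequence of symbols, its {\em parts}, and a number of {\em free bits}. A {\em derivation} of a symbol consists of a rule, values for its free bits, and a derivation of each part.

The spill-over technique of \cite{Pat} would need $\Theta(\lambda)$ bits per part at our precision, which is too many for rules with many parts. The next lemma instead splits counts into powers of 2, in the spirit of Knuth and Yao \cite{KY}.

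\begin{lemma}\label{lem_code}
Suppose that a grammar has $s^{O(1)}$ symbols and rules, that each rule has $O(\lambda/\log\lambda)$ parts and $s^{O(1)}$ free bits, and that each derivation applies at most $s^2$ rules. If the start symbol has $D\ge1$ derivations, they can be encoded in $\lceil\log((1+2/s)D)\rceil$ bits with the following properties.
\begin{enumerate}
\item Each subderivation occupies a substring. Its symbol and the length and address of this substring form its {\em handle}. The handle of the whole derivation is found in $O(1)$ time.
\item From a handle, one obtains in $O(1)$ time the rule, the address of the free bits, and the handle of any part.
\end{enumerate}
The tables used depend only on the grammar and are built in $s^{O(1)}$ time.
\end{lemma}

\begin{proof}
Discard the symbols and rules that have no derivation. For each symbol $\alpha$, from the bottom up, we construct a set $J(\alpha)$ of at most $\lambda^2$ lengths. Every derivation of $\alpha$ will receive a string of one of these lengths.

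An {\em item} of $\alpha$ is a rule together with one length from the set of each part. The number of items is $Q\le s^{O(1)}(\lambda^2)^{O(\lambda/\log\lambda)}=s^{O(1)}$. The {\em exponent} $e$ of an item is the sum of its lengths and its number of free bits. Let $e^*$ be the largest exponent. Raise every exponent below $e^*-\lceil\log(Qs^3)\rceil$ to this value. This multiplies the sum of $2^e$ over all items by at most $1+s^{-3}$.

Regard the items as one-node trees. While two trees have the same exponent $e$, join them under a new root of exponent $e+1$. Let $J(\alpha)$ be the set of final exponents. Joining preserves the sum of $2^e$. All exponents lie in an interval of length $O(\lambda)$, so $|J(\alpha)|\le\lambda^2$ and the trees have depth $O(\lambda)$.

A derivation determines an item. Its string consists of the path from the root of the item's tree to the item, then the free bits, then the strings of the parts. We pad it to the exponent of that root. Given $\alpha$ and the length, the first $O(\lambda)$ bits identify the item by table lookup. The item determines all offsets.

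By induction, $\sum_{j\in J(\alpha)}2^j$ is at most the sum of $(1+s^{-3})^k$ over the derivations of $\alpha$, where $k$ is the number of rules applied. For the start symbol this is at most $(1+2/s)D$. Let $\ell$ be the ceiling of the logarithm of $\sum_j2^j$. By Kraft's inequality, we can announce the length $j$ by a prefix-free word of $\ell-j=O(\lambda)$ bits.
\end{proof}

We now define the grammar. The {\em tag} of a node consists of its type, perimeter, state, and counter, the minimum of its size and $b+1$, and a bit telling whether it is a fork. Whether the tags are correct can be checked by comparing each node with its children. We add these checks to the local rules.

A {\em fragment} is a connected set of at most $3s$ tagged nodes, together with the tags of its exits, that obeys the local rules and has no number above $s$ in a tag. It need not occur in the tree of $G$. Its size is its number of nodes.

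We {\em split} a fragment of size $k$ with at most one exit as follows. The {\em pivot} is the lowest node whose subtree in the fragment has more than $k/2$ nodes; if there is an exit, only its ancestors are considered. Removing the pivot leaves fragments with at most one exit each. Each of them has size at most $k/2$, unless the original fragment has an exit and it has none. So two rounds of splitting halve the size. A fragment made of whole groups is split in the same way, with a group as the pivot and sizes still counted in nodes.

Besides the start symbol, there are four kinds of symbols.

{\em Node symbols}. A single node is described by its tag and the tags of its children. The symbol has one rule, with no parts. Forks are described in this way.

{\em Inner symbols}. These describe fragments of size at most $3b^2$, with at most one exit, in which only the root may have counter 1. All clusters other than forks are of this kind. The symbol records the size, the root tag, and, if there is an exit, its tag and its overlap with the root. To obtain the rule, we perform $\lceil\frac14\log\lambda\rceil$ rounds of splitting. The rule records the symbols of the pivots and of the remaining fragments, and how they fit together. It has at most $4\sqrt\lambda$ parts. Since $b=\lambda^{O(1)}$, the derivation of a cluster has depth $O(1)$.

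Given the root tag, with values $p_0,o_0,w_0,h_0$, there are only $b^{O(1)}$ possibilities for the symbol of such a fragment or of one of its parts. Indeed, a subtree of $k$ nodes without exit has perimeter at most $k+2$. On the path to the exit, a C-node lowers $p$, $o$, and $w$ by at most the perimeter of its other child. A V-node increments, resets, or copies values. So the numbers $p,o,w,h$ in every tag are within $O(b^2)$ of $0,p_0,o_0,w_0$, or $h_0$. Two lists on the path differ in $O(b^2)$ elements, so the positions in an overlap are within $O(b^2)$ of $0$ or $2p_0$. Hence an inner symbol has $b^{O(\sqrt\lambda)}\le s$ rules.

{\em Outer symbols}. The {\em pattern} of a group is the tree of the symbols of its clusters. It satisfies three conditions. No cluster but the top one starts at a ball root. Every proper subtree has weight below $\Lambda$. The total weight is at least $\Lambda$ unless the top cluster starts at a ball root. By induction from the leaves, the groups are the only partition of the clusters into patterns satisfying these conditions.

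Given its root tag, a cluster of weight $\omega$ has $2^{O(\omega)}$ possible symbols. For a fork this holds because the smaller perimeter of a child determines the children's tags up to $O(1)$ choices. So there are $s^{O(1)}2^{O(\Lambda)}=s^{O(1)}$ patterns.

An outer symbol describes a fragment made of whole groups with at most one exit. It records the same data as an inner symbol, and also the number of extra groups. Its rule comes from one split and records the pattern of the pivot group and which of its exits, if any, leads to the exit of the fragment. The parts are the clusters of the pivot, the fragment above it, the fragment below it that leads to the exit, and one forest symbol for all other fragments below it. Empty parts are omitted.

{\em Forest symbols}. Such a symbol records a pattern and a set of its exits, at which complete subtrees are to be attached. It also records their total size, their total number of extra groups, and an upper bound on the size of each. Its rule has an outer symbol for the first subtree and a forest symbol for the rest.

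The start symbol for $n$ has one rule for each $m\le3s$. Its part is the outer symbol for a whole tree with $3n-7$ nodes and $m$ extra groups. It has $C_0\lambda m$ free bits, where the integer $C_0$ comes from Lemma~\ref{lem_link} below. No other rule has free bits.

The local rules, the group conditions, and the choice of a pivot see a part only through its symbol. Sizes and numbers of extra groups add, and overlaps compose. Thus, if we replace the parts of a rule by any fragments with the same symbols, we get a fragment with the same symbol and rule. By induction, the derivations of each symbol correspond bijectively to the objects it describes. All rules can be listed in $s^{O(1)}$ time by checking the candidates counted above. A derivation applies $O(s)$ rules. It has depth $O(\lambda^2)$, since a downward path meets $O(\lambda)$ outer symbols with $O(\lambda)$ forest symbols after each.

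By Lemma~\ref{lem_tree}(1), the start symbol has $\sum_G2^{C_0\lambda m(G)}$ derivations. By Lemmas~\ref{lem_count} and~\ref{lem_code}, the encoding has at most $\lceil\log T_n\rceil+1\le4s$ bits.

We next describe the queries. Give the nodes {\em serial numbers} in the order in which their symbols occur in the derivation. Extend each handle by the first serial number in its subderivation; this is maintained from the sizes of the parts. The {\em handle of a group} is that of the subderivation in which it is the pivot. It contains an outer symbol but not the pattern, which is read from the encoding. Hence it has $O(\lambda)$ bits, with a constant independent of $K$.

A node is named by the handle of its group and its own serial number. From these we reach its node symbol in $O(1)$ time. A dart is named by the node that reveals its face, and a vertex by its creator, each with an index from 1 to 3.

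The queries next and dart only change the index. The other two use {\em traces}. An upward trace starts from an element in the list of a node and finds its creator. A downward trace starts from a dart just created and finds the node that reveals its face. Both also report the position of the element there.

Let $\nu$ reveal the face of $d$. Then ${\rm tail}(d)$ is either created by $\nu$ or found by an upward trace. If $d$ is not in the list of $\nu$, then $\nu$ creates ${\rm twin}(d)$, and we trace it downward. Otherwise we trace $d$ upward. Its creator either reveals the face of ${\rm twin}(d)$, or is a C-node that also creates ${\rm twin}(d)$, which we then trace downward. All ends of these traces create ${\rm tail}(d)$ or have it on their holes.

A {\em port} of a part is a position in the list of a root or an exit of that part. The symbol of a part tells whether a trace entering at a port ends inside, and otherwise at which port it leaves. So a table indexed by a rule, a part, a port, and a direction follows a trace across all parts of the rule in $O(1)$ time. It returns either the part in which the trace ends, with the port of entry, or the port at which the trace leaves the whole fragment.

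Every trace can now be done in $O(\lambda^2)$ time. Using the serial number, we descend from the start symbol to the initial node and remember the handles. We go back up until the trace ends in a part of the current rule, and then descend into that part. The name of the root dart is found by one such descent.

If both ends of a trace are in one group, we can start from the handle of that group, and the time is $O(1)$. Otherwise we learn in $O(1)$ time the port at which the trace leaves the group. The free bits deal with traces that leave a group but stay in its unit.

\begin{lemma}\label{lem_link}
There is a constant $C_0$, independent of $K$, such that with $C_0\lambda m(G)$ additional bits, every trace made by a query takes $O(1)$ time if its ends lie in one unit.
\end{lemma}

\begin{proof}
Call the root of an extra group a {\em gate}. Let $\Gamma$ be a group. An element of its root list is {\em forwarded} to a gate among the exits of $\Gamma$ if it is a dart in the list of that gate, or a vertex both of whose darts are. By Lemma~\ref{lem_tree}(2), the elements forwarded to one gate form an interval of both lists. The two lists share at most three other elements, all vertices. Say that $\Gamma$ {\em uses} the darts and corners of the faces it reveals. A forwarded element is not used by $\Gamma$; for a vertex, this is because its whole angle lies in the hole of the gate.

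Going down each unit, we partition the root lists of its groups into intervals called {\em runs}. The root list of the unit is one run. At a group $\Gamma$, we make $O(1)$ cuts for each gate among its exits. After these cuts the forwarded interval is a union of runs, and each of the other shared vertices is a run by itself. The list of the gate receives the forwarded runs, copies of these single vertices, and $O(1)$ new runs of elements created in $\Gamma$. The runs that are not forwarded {\em stop} at $\Gamma$.

Each gate adds $O(1)$ runs, and each run stops once. So the units that have gates contain $O(m(G))$ stopping runs in all. A run whose elements were created in the unit occupies consecutive ports at one exit of the group that created them.

Consider each such run that stops at a group $\Gamma$ and contains an element used by $\Gamma$. We make a record of its two intervals of ports and the handles of the two groups. We file the record at $\Gamma$. If the run contains a dart, we also file it at the creating group. The intervals filed at one group are disjoint. There are $\lambda^{O(1)}$ of them, since a group uses and creates only that many elements.

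A fusion tree \cite{FW} stores $k$ keys of $O(\lambda)$ bits in $O(k\lambda)$ bits and finds predecessors in $O(1+\log k/\log\lambda)$ time. One such tree per group finds the record containing a given port in $O(1)$ time. A linear-space perfect hash table \cite{FKS} maps the handle of a group to its tree, if it has one. Records and keys have $O(\lambda)$ bits with constants independent of $K$, which proves the space bound.

Suppose that the ends of a trace lie in different groups of one unit. Its element is created by the upper group and used by the lower one. So a record takes the trace directly to the right port of its final group.
\end{proof}

We store these records in the free bits. Their values affect no handle, so they can be filled in last. If a trace leaves its group and finds no record, we use the $O(\lambda^2)$-time procedure. By Lemma~\ref{lem_ball} with $v={\rm tail}(d)$, a query on a fixed dart $d$ does so with probability at most $2\lambda^{-2}$. Its expected time is therefore $O(1)$.

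Once the tables are built, encoding takes $n\lambda^{O(1)}$ expected time. We keep lists and runs in balanced search trees, and each of the $O(\lambda)$ rounds of splitting takes one pass over the tree. Taking $s=n$, and treating bounded $n$ by enumeration, we obtain our first result.

\begin{theorem}\label{thm1}
Given $n$, one can build random tables in $n^{O(1)}$ expected time with the following property. Every plane triangulation $G$ with $n$ vertices can be encoded in $\lceil\log T_n\rceil+1$ bits so that, using the tables, each navigation query is answered correctly in $O(\log^2n)$ time. For every fixed $G$ and every fixed query, the time is $O(1)$ with probability $1-O(\log^{-2}n)$, and hence $O(1)$ in expectation.
\end{theorem}

\section{A Self-Contained Coding Scheme}\label{sec_self}
This section makes the tables small enough to be included in the encoding. Let $s=\lfloor n^{3\delta}\rfloor$, where the constant $\delta>0$ is so small that the tables of \S\ref{sec_code}, for all vertex counts up to $s$, take $O(\sqrt n)$ bits and $O(\sqrt n)$ time to build.

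Frederickson \cite{Fred} showed that a planar graph with $f$ vertices can be covered, in $O(f\log f)$ time, by $O(f/k)$ subgraphs of at most $k$ vertices each, so that $O(f/\sqrt k)$ vertices lie in more than one subgraph. We apply this to the dual of $G$, which is cubic, with $k=\lfloor s/3\rfloor$. This partitions the faces of $G$ into $O(n/s)$ classes of at most $s/3$ faces. Only $O(n/\sqrt s)$ edges are {\em cut}, that is, lie between different classes.

Let the faces of class $i$ have $n_i\le s$ vertices in all. A vertex that meets $j\ge2$ classes is incident with at least $j$ cut edges. Hence $\sum n_i\le n+O(n/\sqrt s)$. We add edges to the graph formed by class $i$ until it is a triangulation $G_i$ of the sphere, and we root it arbitrarily. The faces of the class remain faces of $G_i$.

We then draw $S$ and encode all $G_i$ as in \S\ref{sec_code}, with one set of tables. Since $T_k=\Theta(k^{-5/2}(256/27)^k)$, these encodings have total length
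\[
\sum_i\bigl(n_i\log\tfrac{256}{27}+O(1)\bigr)\le\log T_n+O(n/\sqrt s).
\]
We also store their addresses.

A dart of $G$ is named by the class $i$ of its face and its name in $G_i$. A vertex is named by one of its copies in the same way. A perfect hash table stores the twin of each dart of a cut edge. For each copy of a vertex that meets several classes, it stores the chosen copy and a dart of $G$ leaving the vertex. The addresses and this table take $O(n\log n/\sqrt s)=O(n^{1-\delta})$ bits. Each query on $G$ now needs $O(1)$ lookups and at most one query on some $G_i$, which does not depend on $S$. This proves our second result.

\begin{theorem}\label{thm2}
There is a constant $\delta>0$ such that every plane triangulation with $n$ vertices can be encoded in $\log T_n+O(n^{1-\delta})$ bits, including all tables and random bits, in $n\log^{O(1)}n$ expected time. Each navigation query is answered correctly in $O(1)$ expected time and $O(\log^2n)$ worst-case time.
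\end{theorem}

{\it Remark.} An algorithm that only copies names, tests them for equality, and passes them to next, twin, and tail asks the same queries for every $S$. Starting from the root dart, it runs on our encodings with constant expected slowdown, after $O(\log^2n)$ time to find that dart.

\section{Open Problems}\label{sec_open}
We do not know whether constant worst-case time is possible with redundancy $O(n^{1-\delta})$, as it is for dictionaries \cite{HLYZZ}. It is also open whether adjacency and degree queries can be added, and whether the vertex names can be exactly $1,\ldots,n$. Our counting argument relies on the holes of a triangulation being filled independently of their surroundings. A similar exploration for triconnected plane graphs would be a first step toward the same bounds for all planar graphs.

\end{document}
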